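\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sdeg}{\deg_\Sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The asymptotic SoS degree of symmetric quadratic functions\\
and tight ranks for constrained Boolean hypercube problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sum of Squares (SoS) degree of the Symmetric Quadratic Function (SQF) with roots $k-1$ and $k$ on the $n$-dimensional Boolean hypercube up to an additive $O(\sqrt n)$. The best previous bounds were $\Omega(\sqrt{k(n-k)})$, by Lee, Prakash, de Wolf, and Yuen, and $O(\sqrt{nk}\log n)$, by Kurpisz, Potechin, and Wirth.

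We prove that the degree is $\sqrt{k(n-k)}\pm O(\sqrt n)$ for all $k$. This removes the logarithmic factor and shows that the leading constant is $1$ whenever $k$ and $n-k$ grow. Both bounds come from discretizing a constrained equilibrium measure, and both extend to symmetric polynomials of higher degree.

The method also settles the order of the SoS rank for two constrained problems. For Min Knapsack with threshold $k-1+1/P$, where $k\le n/2$, the rank is $\Theta(\min\{n,\sqrt{nk}+\sqrt{n\log P}\})$. For the Set Cover instance of Bienstock and Zuckerberg, it is $\Theta(\sqrt n)$.
\end{abstract}

\section{Introduction}

Writing a function as a sum of squares of low-degree polynomials proves that it is nonnegative, and such a proof can be searched for by semidefinite programming. This is the basis of the Sum of Squares (SoS) hierarchy~\cite{Lasserre01,Parrilo00}. Its first levels already capture algorithms such as the Goemans--Williamson algorithm for Max Cut~\cite{GW95}, and for constraint satisfaction problems it is essentially as strong as any semidefinite relaxation of polynomial size~\cite{LRS15}.

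Nevertheless, the hierarchy can need a high degree to express that a sum of bits is an integer. The basic example is the \emph{Symmetric Quadratic Function} (SQF)
\begin{equation}\label{eq:SQF}
q_k(\x):=(|\x|-k)(|\x|-k+1),\qquad \x\in\{0,1\}^n,\quad |\x|:=x_1+\dots+x_n .
\end{equation}
Let $\sdeg(f)$ be the least $d$ such that $f$ agrees on $\{0,1\}^n$ with a sum of squares of polynomials of degree at most $d$. For odd $n$, the inequality $q_{\lceil n/2\rceil}\ge0$ bounds the maximum cut of the complete graph. In this case the lower bound of Grigoriev~\cite{Grigoriev01} and Laurent~\cite{Laurent03a} and the upper bound of Fawzi, Saunderson, and Parrilo~\cite{FSP16} give $\sdeg(q_{\lceil n/2\rceil})=\lceil n/2\rceil$.

Less was known away from the middle layer. Lee, Prakash, de Wolf, and Yuen~\cite{LPWY16} proved that $\sdeg(q_k)=\Omega(\sqrt{k(n-k)})$ for $2\le k\le n-1$. They also showed that degree $O(\sqrt{k(n-k)}+\sqrt{n\log(1/\varepsilon)})$ suffices to approximate $q_k$ within $\varepsilon$, and they expected the dependence on $\varepsilon$ to be necessary. Kurpisz, Potechin, and Wirth~\cite{KPW} disproved this with an exact certificate of degree $O(\sqrt{nk}\log n)$ for $k\le\lceil n/2\rceil$. To our knowledge, this has remained the best upper bound; it is the one used in the recent work~\cite{KSZ26}. We close the gap and also find the leading constant.

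\begin{theorem}\label{thm:SQF}
For all $n\ge1$ and all $k\in\{1,\dots,n\}$,
\[
\Bigl|\,\sdeg(q_k)-\sqrt{k(n-k)}\,\Bigr|\le 18\sqrt n .
\]
\end{theorem}

Thus $\sdeg(q_k)=(1+o(1))\sqrt{k(n-k)}$ whenever $\min\{k,n-k\}\to\infty$. Together with the lower bound of~\cite{LPWY16}, the theorem gives $\sdeg(q_k)=\Theta(\sqrt{k(n-k)})$ for all $2\le k\le n-1$. By~\cite{KLW15}, the same statements hold for the number of quantum queries needed to compute $q_k$ in expectation. The order of the error term cannot be lowered uniformly in $k$, because $\sdeg(q_1)\le2$. For bounded $k\ge 2$, we obtain the order $\sqrt n$ but not the constant in front of it.

The proof applies beyond quadratics. It shows that the degree is governed by the most central point at which the underlying univariate polynomial is negative.

\begin{theorem}\label{thm:general}
Let $g$ be a real univariate polynomial of degree $D$, $1\le D\le n$, that is nonnegative on $\{0,\dots,n\}$. Let $\Lambda(g)$ be the supremum of $\sqrt{t(n-t)}$ over all $t\in[0,n]$ with $g(t)<0$, or $0$ if there is no such $t$. The following hold with absolute implied constants.
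\begin{enumerate}
\item $\sdeg(g(|\x|))\le\Lambda(g)+O(D\sqrt n)$.
\item If $r\in[0,n]$, $g(r)<0$, and every complex root of $g$ is at distance at least $\delta\in(0,1]$ from $r$, then
\[
\sdeg(g(|\x|))\ge\sqrt{r(n-r)}-O\Bigl(D\sqrt n+\sqrt{nD\log(1/\delta)}\Bigr).
\]
\end{enumerate}
\end{theorem}

We apply the same method to the two constrained problems studied in~\cite{KPW}. The first is \textsc{Min Knapsack} (MK), which we consider for an arbitrary nonintegral threshold. For an integer $k$ and a real $P>1$, it reads
\[
\mbox{MK:}\qquad \min\ |\x|\quad\mbox{s.t.}\quad |\x|\ge k-1+\frac1P,\qquad \x\in\{0,1\}^n .
\]
The case $k=1$, $P=2$ goes back to Cook and Dash~\cite{CD01}, and Laurent~\cite{Laurent03} asked for its SoS rank. For $k=1$ and $2\le P\le2^n$, the rank was known to lie between $\Omega(\sqrt{n\log P})$~\cite{Kurpisz19} and $O(\sqrt n\log P)$~\cite{KPW}. Kurpisz, Slot, and Zaytsev~\cite{KSZ26} treated all $k$. For $k>n/2$ they showed that the rank is $\Theta(n-k+1)$. For $k\le n/2$ they proved the upper bound $O(\sqrt n\log(2P)+\sqrt{n(k-1)}\log n)$, the lower bound $\Omega(k)$, and, for $P\ge2$, the lower bound $\Omega(\min\{n,\sqrt{n\log P}\})$. We improve the upper bound, as well as the dependence of the lower bound on $k$, so that the two meet.

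\begin{theorem}\label{thm:MK}
Let $1\le k\le n/2$ and $P>1$. The SoS rank $d$ of the MK problem satisfies
\[
\sqrt{k(n-k)}-O(\sqrt n)\le d\le\sqrt{k(n-k)}+O\bigl(\sqrt{n\log(2P)}\bigr).
\]
Moreover, $d=\Theta\bigl(\min\{n,\sqrt{nk}+\sqrt{n\log P}\}\bigr)$.
\end{theorem}

The second problem is the \textsc{Set Cover} (SC) instance of Bienstock and Zuckerberg~\cite{BZ04}:
\[
\mbox{SC:}\qquad \min\ |\x|\quad\mbox{s.t.}\quad |\x|-x_i\ge1\quad(i=1,\dots,n),\qquad \x\in\{0,1\}^n .
\]
Its rank was known to be $\Omega(\sqrt n)$~\cite{Kurpisz19} and $O(\sqrt n\log n)$~\cite{KPW}. We show that the lower bound is the correct one.

\begin{theorem}\label{thm:SC}
The SoS rank of the SC problem is $\Theta(\sqrt n)$.
\end{theorem}

The certificate in~\cite{KPW} subtracts from $q_k$ a polynomial that vanishes at small integers and is damped by Chebyshev polynomials, so that the remainder is nonnegative on all of $[0,n]$. We keep the idea of Chebyshev damping. However, we subtract one polynomial for each outer layer of the hypercube, with coefficients chosen so that the remainder vanishes on all these layers. The remainder then has to be nonnegative only on $[k,n-k]$. The zeros of the subtracted polynomials follow the constrained equilibrium measure that Rakhmanov used to study polynomials of a discrete variable~\cite{Rakhmanov96,Rakhmanov07}. Its mass, $2\sqrt{k(n-k)}$, is the source of the leading term. The same measure supplies the interpolation nodes for the lower bound.

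\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. For a univariate polynomial $g$, we abbreviate $\sdeg(g(|\x|))$ to $\sdeg(g)$, and we also write $q_k$ for $(t-k)(t-k+1)$. For an integer $d\ge0$, let
\[
\cC_d:=\{g\in\R[t]:\ \deg(g)\le2d,\ \sdeg(g)\le d\}.
\]
This is a convex cone. It is invariant under the reflection $t\mapsto n-t$, and $p^2\,\cC_d\subseteq\cC_{d+\deg(p)}$ for every nonzero polynomial $p$. By the usual symmetrization, the average of a function $f$ with $\sdeg(f)\le d$ over all permutations of the variables has the form $g(|\x|)$ with $g\in\cC_d$.

Consider minimizing a linear function $f$ over $\{0,1\}^n$ under linear constraints $g_i\ge0$, and let $f^*$ be the optimum. As in~\cite{KPW,KSZ26}, a \emph{degree $d$ certificate} is an identity
\[
f-f^*=s_0+\sum_i s_ig_i\quad\text{on }\{0,1\}^n,\qquad \sdeg(s_0)\le d+1,\quad\sdeg(s_i)\le d\ \ (i\ge1).
\]
The \emph{SoS rank} is the least $d$ for which such a certificate exists. It is at most $n$~\cite{Laurent03}.

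For $t\in[0,n]$, put $\lambda(t):=\sqrt{t(n-t)}\le n/2$. Since $|\lambda(t)^2-\lambda(u)^2|\le n|t-u|$, we have
\begin{equation}\label{eq:lambda}
|\lambda(t)-\lambda(u)|\le\sqrt{n|t-u|}.
\end{equation}
For an integer $0\le m\le\lfloor n/2\rfloor+1$, define
\[
I_m:=[m,n-m],\qquad J_m:=\{0,\dots,n\}\setminus I_m,\qquad X_m:=J_m\cup I_m ,
\]
where $I_m$ is empty if $m>n/2$. The sets $X_m$ decrease with $m$. If $z\in J_m$, then $\lambda(z)\le\lambda(m-1)$, and every other point of $X_m$ is at distance at least $1$ from $z$. The triangle inequality gives
\begin{equation}\label{eq:ratio}
\frac{|t-\zeta|}{|z-\zeta|}\le1+|t-z|\le2|t-z|\qquad\text{if }|t-z|\ge1\text{ and }|z-\zeta|\ge1 .
\end{equation}
Finally, for an integer $j\ge0$, let
\[
w_j(t):=\prod_{i=0}^{j-1}(t-i)(n-t-i).
\]
For $j\le n/2$, the roots of $w_j$ are the $2j$ points of $J_j$, and $w_j>0$ on $I_j$. The next lemma is our way of passing from the real line to the hypercube.

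\begin{lemma}\label{lem:lift}
We have $w_j\in\cC_j$ for all $j$. Moreover, if $R$ has degree at most $2d$, vanishes on $J_m$, and is nonnegative on $I_m$, then $R\in\cC_d$.
\end{lemma}
\begin{proof}
On the hypercube, $2^jw_j(|\x|)=\sum\prod_{l=1}^j(x_{a_l}-x_{b_l})^2$, where the sum runs over all tuples $(a_1,b_1,\dots,a_j,b_j)$ of distinct indices. This proves the first claim.

For the second claim, assume $R\ne0$. If $m>n/2$, then $R(|\x|)$ vanishes on the hypercube. Otherwise $R=w_mu$, where $\deg(u)\le2(d-m)$ and $u\ge0$ on $I_m$. If $m=n/2$, then $R(|\x|)=u(m)w_m(|\x|)$ on the hypercube. If $m<n/2$, the Markov--Luk\'acs theorem (see~\cite[Theorem~3.72]{BPT12}) gives $u=\sigma+(t-m)(n-m-t)\tau$ with sums of squares $\sigma,\tau$ of degrees at most $2(d-m)$ and $2(d-m)-2$. For odd $\deg(u)$, this form follows from the identity $(b-a)(t-a)=(t-a)^2+(t-a)(b-t)$ and its reflection. Hence $R=w_m\sigma+w_{m+1}\tau\in\cC_d$.
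\end{proof}

For the lower bounds, we use the following converse.

\begin{theorem}[Blekherman; see~\cite{LPWY16} for a proof]\label{thm:Blekherman}
Let $g$ have degree at most $n$, and suppose that $\sdeg(g)\le d\le n/2$ for an integer $d$. Then $g=\sum_{j=0}^dw_j\sigma_j$, where each $\sigma_j$ is a univariate sum of squares of degree at most $2(d-j)$.
\end{theorem}

We also need two standard damping polynomials. The first is the Fej\'er kernel. The second is a version of the small-error approximation of the OR function~\cite{KLS96,BCWZ99}.

\begin{lemma}\label{lem:Cheb}
The following polynomials exist.
\begin{enumerate}
\item For $c>0$, a polynomial $\kappa_c$ of degree at most $\sqrt{cn}$ with $\kappa_c(0)=1$ and $0\le\kappa_c(t)\le1/(ct)$ for all $t\in(0,n]$.
\item For $r\in[0,n]$ and an integer $L\ge0$, a polynomial $Y_{r,L}$ of degree at most $L+\sqrt{6nL}$ with $Y_{r,L}(r)=1$ and the following property: $|Y_{r,L}(t)|\le2^{-L}$ for every integer $t$ with $\lceil r\rceil<t\le n$ and for every real $t$ with $\lceil r\rceil+L\le t\le n$.
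\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\lceil\sqrt{cn}\rceil$, and let $T_N$ be the Chebyshev polynomial of the first kind. The polynomial
\[
\kappa_c(t):=\frac{n\bigl(1-T_N(1-2t/n)\bigr)}{2N^2t}
\]
has degree $N-1$. The first statement follows from $T_N(1)=1$, $T_N'(1)=N^2$, and $|T_N|\le1$ on $[-1,1]$.

For the second statement, take $Y_{r,0}=1$. For $L\ge1$, take
\[
Y_{r,L}(t):=\kappa_{6/L}(t-r)^L\prod_{i=1}^L\frac{\lceil r\rceil+i-t}{\lceil r\rceil+i-r}.
\]
It has the stated degree, equals $1$ at $r$, and vanishes at $\lceil r\rceil+1,\dots,\lceil r\rceil+L$. For $\lceil r\rceil+L\le t\le n$,
\[
|Y_{r,L}(t)|\le\Bigl(\frac{L}{6(t-r)}\Bigr)^L\frac{(t-r)^L}{L!}\le\Bigl(\frac e6\Bigr)^L\le2^{-L}.\qedhere
\]
\end{proof}

\section{SoS degree of SQFs}\label{sec:SQF}

Theorems~\ref{thm:SQF} and~\ref{thm:general} are consequences of the following two explicit bounds.

\begin{theorem}\label{thm:upper}
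Let $1\le D\le n$ and $1\le m\le\lfloor n/2\rfloor+1$ be integers. If $g$ has degree at most $D$ and is nonnegative on $X_m$, then
\[
\sdeg(g)\le\lambda(m-1)+\Bigl(\frac D2+9\Bigr)\sqrt{2n}+D .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\le k\le\lceil n/2\rceil$ and $D,L\ge0$ be integers, and let $k-1<r<k$. Suppose that $g$ has degree at most $n$, is nonnegative on $\{0,\dots,n\}$, and satisfies $g(r)<0$ and
\begin{equation}\label{eq:growth}
g(i)\le2^L\bigl(2(i-r)\bigr)^D\,\frac{g(r)}{q_k(r)}\qquad\text{for }i=k+1,\dots,n .
\end{equation}
Then
\[
\sdeg(g)>\lambda(k-1)-\Bigl(\frac D2+6\Bigr)\sqrt{2n}-\frac{L+\sqrt{6nL}}2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:SQF}]
The case $n=1$ is trivial. Let $n\ge2$ and $k\le\lceil n/2\rceil$. Apply Theorem~\ref{thm:upper} with $m=k$ and $D=2$, and Theorem~\ref{thm:lower} with $r=k-\frac12$, $D=2$, and $L=0$. Condition~\eqref{eq:growth} holds because $q_k(i)\le(i-r)^2$. We obtain
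\[
-10\sqrt n\le-7\sqrt{2n}<\sdeg(q_k)-\lambda(k-1)\le10\sqrt{2n}+2\le17\sqrt n ,
\]
and the claim follows from~\eqref{eq:lambda}. For $k>\lceil n/2\rceil$, use $q_k(n-t)=q_{n-k+1}(t)$ and $\lambda(n-k)=\lambda(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m\ge1$ be the least integer such that $g\ge0$ on $I_m$. If $m\ge2$, then $g$ is negative somewhere on $I_{m-1}$. Hence $\lambda(m-1)\le\Lambda(g)$ in all cases, and Theorem~\ref{thm:upper} gives the first statement.

For the second statement, we may assume $r\le n/2$ by reflection. The point $r$ is not an integer; let $k=\lceil r\rceil$. Factoring $g$ shows that, for $i\ge k+1$,
\[
g(i)\le|g(r)|\Bigl(1+\frac{i-r}\delta\Bigr)^D\le|g(r)|\,\delta^{-D}\bigl(2(i-r)\bigr)^D .
\]
As $|q_k(r)|\le1$, condition~\eqref{eq:growth} holds with $L=\lceil D\log_2(1/\delta)\rceil$. If $L\le n$, then $L\le\sqrt{nL}$, and Theorem~\ref{thm:lower} and~\eqref{eq:lambda} give the claim. If $L>n$, then $\sqrt{nL}>\lambda(r)$ and there is nothing to prove.
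\end{proof}

In particular, the asymptotic formula holds for every SQF whose roots are not extremely close to each other.

\begin{corollary}
For $n\ge2$, $k\in[n]$, and $k-1\le a<b\le k$,
\[
\sdeg\bigl((|\x|-a)(|\x|-b)\bigr)=\sqrt{k(n-k)}\pm O\Bigl(\sqrt{n\log\tfrac{2}{b-a}}\Bigr).
\]
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:general} with $r=(a+b)/2$ and $\delta=(b-a)/2$, together with~\eqref{eq:lambda}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The proof has two ingredients. The first is a family of SoS polynomials, each concentrated on one layer of the hypercube. We construct them in Section~\ref{sec:peaks}.

\begin{lemma}\label{lem:peaks}
Let $D\ge0$ be an integer, let $z\in\{0,\dots,n\}$, and put $j=\min\{z,n-z\}$. There is a polynomial $E_z$ such that:
\begin{enumerate}
\item $E_z\in\cC_d$ for an integer $d\le\lambda(z)+(D/2+9)\sqrt{2n}$.
\item $E_z(z)=1$, and $E_z$ vanishes on $J_j$.
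\item $0\le E_z(t)\le e^2(2|t-z|)^{-D-5}$ for all $t\in X_j$ with $|t-z|\ge1$.
\end{enumerate}
\end{lemma}

The second ingredient removes the values of a polynomial on the outer layers exactly. We allow these values to be negative, which is needed in Sections~\ref{sec:MK} and~\ref{sec:SC}.

\begin{lemma}\label{lem:elim}
Let $g$ have degree at most $2d$ and be nonnegative on $I_m$, and let $Z:=\{z\in J_m:g(z)\ne0\}$. Suppose that for each $z\in Z$ there is a polynomial $F_z$ of degree at most $2d$ with
\begin{equation}\label{eq:dominated}
F_z(z)=g(z)\qquad\text{and}\qquad|F_z(t)|\le e^2(2|t-z|)^{-5}\,|g(t)|\quad\text{for all }t\in X_m\setminus\{z\}.
\end{equation}
Then $g-\sum_{z\in Z}\gamma_zF_z\in\cC_d$ for some coefficients $\gamma_z\ge0$.
\end{lemma}
\begin{proof}
Fix $t\in X_m$. On either side of $t$, the points of $Z\setminus\{t\}$ are at distances at least $1,2,3,\dots$ from $t$. Since
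\begin{equation}\label{eq:sum}
\frac{e^2}{16}\sum_{i\ge1}i^{-5}<0.48,
\end{equation}
it follows that
\begin{equation}\label{eq:half}
\sum_{z\in Z\setminus\{t\}}|F_z(t)|\le\tfrac12|g(t)|.
\end{equation}
Let $B$ be the $Z\times Z$ matrix with zero diagonal and $B_{yz}=F_z(y)/g(y)$ for $y\ne z$. By~\eqref{eq:half}, its operator norm on $\ell_\infty$ is at most $\frac12$. Hence $\gamma:=\sum_{i\ge0}(-B)^i\mathbf 1$ satisfies $\gamma+B\gamma=\mathbf 1$ and $\|\gamma-\mathbf 1\|_\infty\le1$, so $0\le\gamma_z\le2$ for all $z$. The polynomial $R:=g-\sum_z\gamma_zF_z$ has the following properties:
\begin{enumerate}
\item For $y\in Z$, $R(y)=g(y)\bigl(1-\gamma_y-(B\gamma)_y\bigr)=0$.
\item For $y\in J_m\setminus Z$, $R(y)=0$, because $g$ and all $F_z$ vanish at $y$.
\item For $t\in I_m$, $R(t)\ge g(t)-2\cdot\frac12g(t)=0$ by~\eqref{eq:half}.
\end{enumerate}
Lemma~\ref{lem:lift} now gives $R\in\cC_d$.
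\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $d:=\lfloor\lambda(m-1)+(D/2+9)\sqrt{2n}\rfloor+D$. Let $K$ be the cone of polynomials of degree at most $D$ that are nonnegative on $X_m$. We show that $K\subseteq\cC_d$.

The cone $K$ is closed, and it contains no line because $D\le n$. It is therefore generated by its extreme rays, and we may assume that $g$ spans one of them. We claim that all complex roots of $g$ lie in $X_m$. Suppose that $\zeta\notin X_m$ is a root. Let $p=t-\zeta$ if $\zeta$ is real, and $p=(t-\zeta)(t-\bar\zeta)$ otherwise. Since $X_m$ is compact, $|p|\ge\varepsilon$ on $X_m$ for some $\varepsilon>0$. Then both polynomials $g\pm\varepsilon g/p$ belong to $K$ and are not multiples of $g$, contradicting extremality.

For $z\in J_m$ with $g(z)\ne0$, and hence $g(z)>0$, define
\[
F_z:=\frac{g^2}{g(z)}\,E_z\in\cC_d ,
\]
with $E_z$ from Lemma~\ref{lem:peaks}. Every root of $g$ lies in $X_m\setminus\{z\}$, so it is at distance at least $1$ from $z$. By~\eqref{eq:ratio}, $|g(t)|/g(z)\le(2|t-z|)^D$ for all $t\in X_m\setminus\{z\}$. Thus~\eqref{eq:dominated} holds, and Lemma~\ref{lem:elim} expresses $g$ as a nonnegative combination of elements of $\cC_d$.
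\end{proof}

\subsubsection{Constructing the distribution of zeros}\label{sec:density}

Fix an integer $0\le j\le n/2$. Define $\rho_j(y):=0$ for $y\notin(0,n)$, and
\[
\rho_j(y):=\frac2\pi\arcsin\min\Bigl\{1,\frac{\lambda(j)}{\lambda(y)}\Bigr\}\quad\text{for }y\in(0,n).
\]
Let $\Phi_j(y):=\int_{-\infty}^y\rho_j$. Up to scaling, $\rho_j$ is the density of Rakhmanov's constrained equilibrium measure for equally spaced points~\cite{Rakhmanov96,Rakhmanov07}. Clearly $0\le\rho_j\le1$, and $\rho_j=1$ on $(0,j)\cup(n-j,n)$. The two further properties we need are known. We verify them by the standard device of writing $\rho_j$ as a mixture of arcsine densities (compare~\cite{BR99}).

\begin{lemma}\label{lem:density}
We have $\Phi_j(n)=2\lambda(j)$, and $U(t):=\int\log|t-y|\,\rho_j(y)\,dy$ is constant on $I_j$.
\end{lemma}
\begin{proof}
For $0\le v<\lambda(j)$, the set $\{y:\lambda(y)>v\}$ is an interval $(a,n-a)$ containing $I_j$, and $\lambda(y)^2-v^2=(y-a)(n-a-y)$. Let
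\[
\omega_v(y):=\frac1{\pi\sqrt{\lambda(y)^2-v^2}}
\]
on this interval, and $\omega_v(y):=0$ elsewhere. This is the arcsine density of the interval. It has mass $1$, and $\int\log|t-y|\,\omega_v(y)\,dy=\log\frac{n-2a}4$ for all $t\in[a,n-a]$; see~\cite[Section~I.3]{ST97}. For $y\in(0,n)$,
\[
2\int_0^{\lambda(j)}\omega_v(y)\,dv=\frac2\pi\int_0^{\min\{\lambda(j),\lambda(y)\}}\frac{dv}{\sqrt{\lambda(y)^2-v^2}}=\rho_j(y).
\]
Both claims follow from Fubini's theorem, which applies because $\rho_j$ is bounded and has compact support.
\end{proof}

Next, we replace the density by finitely many points. For a finite multiset $S\subset\R$, let $\nu_S(y)$ be the number of its elements that are at most $y$, and let
\[
\Pi_S(t):=\prod_{y\in S}\max\{1,|t-y|\}.
\]
The point of the following estimate is that the loss depends on $|t-u|$ but not on $n$.

\begin{lemma}\label{lem:discrete}
If $|\nu_S(y)-\Phi_j(y)|\le A$ for all $y\in\R$, then
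\[
\frac{\Pi_S(t)}{\Pi_S(u)}\le e^2\,(1+|t-u|)^{4A}\qquad\text{for all }t,u\in I_j .
\]
\end{lemma}
\begin{proof}
Write $\log^\pm x=\max\{0,\pm\log x\}$, and let $\phi(y):=\log^+|t-y|-\log^+|u-y|$. We bound the absolute value of $\log(\Pi_S(t)/\Pi_S(u))=\sum_{y\in S}\phi(y)$, so we may assume $\ell:=t-u\ge0$.

The function $\phi$ is Lipschitz and tends to $0$ at $\pm\infty$. It is nondecreasing on $(-\infty,u-1]$, nonincreasing on $[u-1,t+1]$, and nondecreasing on $[t+1,\infty)$. Also, $\phi(u-1)=-\phi(t+1)=\log(1+\ell)$. Hence $\int|\phi'|=4\log(1+\ell)$, and integration by parts gives
\[
\Bigl|\sum_{y\in S}\phi(y)-\int\phi\,\rho_j\Bigr|=\Bigl|\int(\nu_S-\Phi_j)\,\phi'\Bigr|\le4A\log(1+\ell).
\]
Since $\log^+=\log+\log^-$ and $U(t)=U(u)$,
\[
\int\phi\,\rho_j=\int\log^-|t-y|\,\rho_j(y)\,dy-\int\log^-|u-y|\,\rho_j(y)\,dy .
\]
Both integrals on the right lie in $[0,2]$, because $0\le\rho_j\le1$ and $\int_\R\log^-|y|\,dy=2$. Thus $|\int\phi\,\rho_j|\le2$, which completes the proof.
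\end{proof}

\subsubsection{Constructing the polynomials $E_z$}\label{sec:peaks}

\begin{proof}[Proof of Lemma~\ref{lem:peaks}]
By reflection, we may assume $z=j\le n/2$. We have $\Phi_j(j)=j$ and $\Phi_j(n-j)=2\lambda(j)-j$. Let $N:=\lfloor\lambda(j)-j\rfloor\ge0$. For $i\in[N]$, let $y_i$ be the smallest point with $\Phi_j(y_i)=j+2i$. Then $y_i\le n-j$, and $y_i\ge j+2$ because $\rho_j\le1$.

Let $S$ consist of the points of $J_j$, each taken once, and $y_1,\dots,y_N$, each taken twice. We compare $\nu_S$ with $\Phi_j$:
\begin{enumerate}
\item For $0\le y<j$, $\nu_S(y)-\Phi_j(y)=\lfloor y\rfloor+1-y\in(0,1]$.
\item For $y\in I_j$, $\nu_S(y)=j+2\lfloor(\Phi_j(y)-j)/2\rfloor$, so $\nu_S(y)-\Phi_j(y)\in(-2,0]$.
\item For $n-j<y\le n$, the difference equals its value at $n-j$ plus $\lfloor y\rfloor-y$, so it lies in $(-3,0]$.
\end{enumerate}
The difference is $0$ for $y<0$ and constant for $y\ge n$. Hence Lemma~\ref{lem:discrete} applies with $A=3$. Define
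\[
G(t):=\frac{w_j(t)\prod_{i=1}^N(t-y_i)^2}{\Pi_S(j)} .
\]
Then $G\in\cC_{j+N}$ with $j+N\le\lambda(j)$, and $G$ vanishes on $J_j$. Every element of $S$ is at distance at least $1$ from $j$, so $G(j)=1$. For $t\in I_j$ with $t\ge j+1$,
\[
0\le G(t)\le\frac{\Pi_S(t)}{\Pi_S(j)}\le e^2(1+t-j)^{12}\le e^2\bigl(2(t-j)\bigr)^{12}.
\]
Let $M:=\lceil(D+17)/2\rceil\le D/2+9$, and set
\[
E_j(t):=G(t)\,\kappa_2(t-j)^{2M}.
\]
By Lemma~\ref{lem:Cheb}, the second factor is the square of a polynomial of degree at most $M\sqrt{2n}$. It equals $1$ at $j$ and is at most $(2(t-j))^{-D-17}$ for $j+1\le t\le n$. The three properties follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

As in~\cite{LPWY16}, we split Blekherman's decomposition at the index $k$. Where that paper continues with Paturi's inequality, we interpolate at integer nodes distributed according to $\rho_{k-1}$. Using a well-chosen subset of the integers as nodes is familiar from dual polynomials for symmetric functions~\cite{Spalek08,BT15}.

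Scale $g$ so that $g(r)=q_k(r)<0$. Suppose, for a contradiction, that $d:=\sdeg(g)$ satisfies
\begin{equation}\label{eq:small}
2d+(D+12)\sqrt{2n}+L+\sqrt{6nL}\le2\lambda(k-1).
\end{equation}
Then $d\le n/2$, so Theorem~\ref{thm:Blekherman} gives $g=\sum_{j\le d}w_j\sigma_j$. The polynomial $h:=\sum_{k<j\le d}w_j\sigma_j$ has degree at most $2d$ and the following properties:
\begin{enumerate}
\item $h(i)=0$ for all $i\in\{0,\dots,n\}$ with $i\le k$ or $i\ge n-k$.
\item $0\le h(i)\le g(i)$ for all $i\in\{0,\dots,n\}$, since every term $w_j\sigma_j$ is nonnegative at these points.
\item $h(r)\le g(r)$. Indeed, $k-1<r<k\le n-k+1$, so $w_j(r)>0$ for all $j\le k$.
\end{enumerate}
Define
\[
H(t):=h(t)\,Y_{r,L}(t)\,\kappa_2(t-r)^{D+12}.
\]
By~\eqref{eq:small}, $\deg(H)\le2\lambda(k-1)$. By~\eqref{eq:growth} and Lemma~\ref{lem:Cheb},
\begin{equation}\label{eq:H}
|H(r)|\ge|q_k(r)|\qquad\text{and}\qquad|H(i)|\le\bigl(2(i-r)\bigr)^{-12}\quad\text{for }i=k+1,\dots,n .
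\end{equation}

We now choose the nodes. Write $\Phi=\Phi_{k-1}$, and let
\[
S_0:=\{0\}\cup\{i\in[n]:\lfloor\Phi(i)\rfloor>\lfloor\Phi(i-1)\rfloor\},\qquad S:=S_0\cup\{k\}.
\]
Since $0\le\Phi(i)-\Phi(i-1)\le1$, we have $\nu_{S_0}(i)=\lfloor\Phi(i)\rfloor+1$ for $i=0,\dots,n$. Hence $|\nu_{S_0}-\Phi|\le1$ and $|\nu_S-\Phi|\le2$ on $\R$. Moreover, $|S|\ge\lfloor2\lambda(k-1)\rfloor+1>\deg(H)$. The set $S$ contains $0,\dots,k$, because $\Phi(i)=i$ for $0\le i\le k-1$.

Lagrange interpolation and the first property of $h$ give
\[
H(r)=\sum_{\substack{i\in S\\k<i<n-k}}H(i)\prod_{y\in S\setminus\{i\}}\frac{r-y}{i-y}.
\]
The nodes are distinct integers, and the only ones within distance $1$ of $r$ are $k-1$ and $k$. For each $i$ in the sum, both $r$ and $i$ lie in $I_{k-1}$, and $i-r>1$. Lemma~\ref{lem:discrete} with $A=2$ therefore yields
\[
\prod_{y\in S\setminus\{i\}}\Bigl|\frac{r-y}{i-y}\Bigr|=\frac{|q_k(r)|}{i-r}\cdot\frac{\Pi_S(r)}{\Pi_S(i)}\le\frac{|q_k(r)|}{i-r}\,e^2\bigl(2(i-r)\bigr)^8 .
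\]
Combining this with the second inequality in~\eqref{eq:H} and with~\eqref{eq:sum}, we obtain
\[
|H(r)|\le|q_k(r)|\,\frac{e^2}{16}\sum_{i>k}(i-r)^{-5}<\tfrac12|q_k(r)| .
\]
This contradicts the first inequality in~\eqref{eq:H}.\qed

\section{Tight SoS rank for the MK problem}\label{sec:MK}

In this section, we prove Theorem~\ref{thm:MK}. Let $\theta:=k-1+1/P$ be the threshold. The optimum is $k$. By symmetrization, a degree $d$ certificate exists if and only if there are $\sigma_0\in\cC_{d+1}$ and $\sigma_1\in\cC_d$ with
\begin{equation}\label{eq:MK}
t-k=\sigma_0(t)+(t-\theta)\,\sigma_1(t)\qquad\text{for }t=0,\dots,n .
\end{equation}

\begin{lemma}\label{lem:MKupper}
The SoS rank of the MK problem is at most $\lambda(k)+O(\sqrt{n\log(2P)})$.
\end{lemma}
\begin{proof}
Let $L:=\lceil\log_4P\rceil\ge1$. Since the rank is at most $n$, we may assume $L\le n$. Put
\[
m:=\min\{k-1+L,\lfloor n/2\rfloor+1\}\ge k,\qquad d:=\bigl\lfloor\lambda(m-1)+10\sqrt{2n}+L+\sqrt{6nL}\bigr\rfloor+1 .
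\]
By~\eqref{eq:lambda}, $d\le\lambda(k)+O(\sqrt{nL})$. The polynomial $g(t):=t-k$ is nonnegative on $I_m$. Take the polynomials $E_z$ of Lemma~\ref{lem:peaks} with $D=2$, and let $Y:=Y_{k-1,L}$. For $z\in J_m\setminus\{k\}$, define
\[
F_z(t):=\begin{cases}
\dfrac{(t-k)^2}{z-k}\,E_z(t)&\text{if }z>k,\\[3mm]
(t-\theta)\,\dfrac{(t-k)^2}{(\theta-z)(k-z)}\,E_z(t)&\text{if }z\le k-2,\\[3mm]
(t-\theta)\,P\,(t-k)^2\,Y(t)^2\,E_z(t)&\text{if }z=k-1 .
\end{cases}
\]
In each case $F_z(z)=g(z)$. Moreover, $F_z\in\cC_d$ for $z>k$, and $F_z\in(t-\theta)\,\cC_d$ for $z<k$. To verify~\eqref{eq:dominated}, it suffices to show that
\begin{equation}\label{eq:MKcheck}
|F_z(t)|\le(2|t-z|)^2E_z(t)\,|g(t)|\qquad\text{for }t\in X_m\setminus\{z\}.
\end{equation}
For $z>k$ and for $z\le k-2$, this follows from~\eqref{eq:ratio} with $\zeta=k$ and $\zeta=\theta$. For $z=k-1$, there are two cases.
\begin{enumerate}
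\item If $t<k-1$, then $t\in J_{k-1}$, so $E_z(t)=0$.
\item If $t>k-1$, then $t$ is an integer or $t\in I_m$. In the latter case $I_m$ is nonempty, so $t\ge m=k-1+L$. In both situations, Lemma~\ref{lem:Cheb} gives $PY(t)^2\le P\,4^{-L}\le1$. Also, $|t-\theta|$ and $|t-k|$ are at most $2|t-z|$.
\end{enumerate}
This proves~\eqref{eq:MKcheck}. Lemma~\ref{lem:elim}, applied with $d+1$ in place of $d$, gives $g\in\cC_{d+1}+(t-\theta)\,\cC_d$, which is~\eqref{eq:MK}.
\end{proof}

\begin{lemma}\label{lem:MKlower}
The SoS rank $d$ of the MK problem satisfies $d\ge\lambda(k)-O(\sqrt n)$ and $d\ge\sqrt n/4$.
\end{lemma}
\begin{proof}
Take $\sigma_0,\sigma_1$ as in~\eqref{eq:MK}. The first bound is trivial if $d+1>n/2$. Otherwise both sides of~\eqref{eq:MK} have degree at most $n$, so they agree as polynomials. Hence
\[
\sigma_0(\theta)=\theta-k<0\qquad\text{and}\qquad\frac{\sigma_0(\theta)}{q_k(\theta)}=P>1 .
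\]
For $i=k+1,\dots,n$, we have $\sigma_0(i)\le i-k\le i-\theta$. Theorem~\ref{thm:lower} thus applies to $\sigma_0$ with $r=\theta$, $D=1$, and $L=0$. It gives $d+1>\lambda(k-1)-7\sqrt{2n}$, and the first bound follows from~\eqref{eq:lambda}.

For the second bound, we look at the multiplier $\sigma_1$, as in~\cite{Kurpisz19,KSZ26}. Equation~\eqref{eq:MK} implies $\sigma_1(k-1)\ge P$, $\sigma_1(k)=0$, and $0\le\sigma_1(i)\le1$ for $i=k,\dots,n$. Let $N=n-k+1$. The polynomial $u(t):=\sigma_1(k-1+t)/\sigma_1(k-1)$ takes values in $[0,1]$ at $0,\dots,N$, with $u(0)=1$ and $u(1)=0$. By the Ehlich--Zeller and Rivlin--Cheney inequality (see~\cite{NS94}), every such polynomial has degree at least $\sqrt{N/2}$. Therefore $2d\ge\sqrt n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MK}]
The first statement is contained in Lemmas~\ref{lem:MKupper} and~\ref{lem:MKlower}. Together with $d\le n$, it gives the upper bound in the second statement. The two bounds of Lemma~\ref{lem:MKlower} imply $\lambda(k)=O(d)$, so $d=\Omega(\sqrt{nk})$. This is all that is needed for $P<2$. For $P\ge2$, we combine it with the bound $d=\Omega(\min\{n,\sqrt{n\log P}\})$ of~\cite[Theorem~1.1]{KSZ26}.
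\end{proof}

\section{Tight SoS rank for the SC problem}\label{sec:SC}

The lower bound in Theorem~\ref{thm:SC} is due to Kurpisz~\cite{Kurpisz19}, so it remains to construct a certificate of degree $O(\sqrt n)$. Let $n\ge4$, and write the constraints as $g_i(\x):=|\x|-x_i-1\ge0$. The optimum is $2$. We use two identities on the hypercube from the appendix of the arXiv version of~\cite{KPW}:
\begin{equation}\label{eq:SC}
|\x|-1=\frac1{n-1}\Bigl(1+\sum_{i=1}^ng_i(\x)\Bigr),\qquad|\x|(|\x|-2)=\sum_{i=1}^nx_i^2\,g_i(\x).
\end{equation}
They reduce the problem to the following univariate statement.

\begin{lemma}\label{lem:SC}
There are $d=O(\sqrt n)$ and $\sigma_0,\sigma_1,\sigma_2\in\cC_d$ such that
\[
t-2=\sigma_0(t)+(t-1)\,\sigma_1(t)+t(t-2)\,\sigma_2(t).
\]
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:elim} with $g(t)=t-2$ and $m=2$, so that $Z=\{0,1,n-1,n\}$. Take the polynomials $E_z$ of Lemma~\ref{lem:peaks} with $D=2$. Since $\lambda(z)\le\sqrt n$ for $z\in Z$, they lie in $\cC_{d'}$ for some $d'=O(\sqrt n)$. Define
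\[
F_0:=\tfrac12(t-1)(t-2)^2E_0,\qquad F_1:=t(t-2)E_1,\qquad F_z:=\frac{(t-2)^2}{z-2}E_z\quad(z=n-1,n).
\]
Then $F_z(z)=g(z)$ for all $z\in Z$. By~\eqref{eq:ratio} with $\zeta\in\{0,1,2\}$, we have $|F_z(t)|\le(2|t-z|)^2E_z(t)|g(t)|$ for $t\in X_2\setminus\{z\}$, so~\eqref{eq:dominated} holds. With $d=d'+2$, Lemma~\ref{lem:elim} gives $\gamma_z\ge0$ and $R\in\cC_d$ such that $g=R+\sum_z\gamma_zF_z$. We may therefore take
\[
\sigma_0=R+\gamma_{n-1}F_{n-1}+\gamma_nF_n,\qquad\sigma_1=\tfrac12\gamma_0(t-2)^2E_0,\qquad\sigma_2=\gamma_1E_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SC}]
By Lemma~\ref{lem:SC} and~\eqref{eq:SC}, on the hypercube we have
\[
|\x|-2=\Bigl(\sigma_0(|\x|)+\frac{\sigma_1(|\x|)}{n-1}\Bigr)+\sum_{i=1}^n\Bigl(\frac{\sigma_1(|\x|)}{n-1}+x_i^2\,\sigma_2(|\x|)\Bigr)g_i(\x).
\]
This is a certificate of degree at most $d+1=O(\sqrt n)$.
\end{proof}

\end{document}
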